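\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathdots}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\mathrm{d}}

\title{Geodesically equivalent metrics and Poisson pencils of hydrodynamic type: short proofs of compatibility and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov, Konyaev and Matveev showed that the operators geodesically compatible with a flat metric give rise to mutually compatible Poisson brackets of hydrodynamic type. They also showed that, in dimension $n$, there is only one nontrivial polynomial pencil of such brackets of dimension $n+2$. We give short, self-contained proofs of both theorems. The first is read off from one moving frame, and the second from one Lam\'e equation evaluated on two polynomials. Neither proof distinguishes cases according to the dimension, the signature or the reality of the eigenvalues. We also find that the operator in the uniqueness theorem has no differentially degenerate points.
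\end{abstract}

{\bf MSC classes:} 37K10, 37K25, 53A20, 53B20, 53B30

\tableofcontents

\section{Introduction}

Metrics of constant curvature define Poisson brackets of hydrodynamic type \cite{DN,MF}, and compatibility of two such brackets is a differential-geometric condition on the two metrics. In \cite{BKM}, Bolsinov, Konyaev and Matveev related this condition to the classical theory of metrics with common geodesics. Their main results go in two directions. Geodesic equivalence to a flat metric produces compatible brackets \cite[Theorem 1]{BKM}. Conversely, a nontrivial polynomial pencil of dimension $n+2$ always arises in this way and is unique \cite[Theorem 5]{BKM}.

The purpose of this paper is to give simpler proofs of these two theorems, in full generality. They are Theorems \ref{th:1} and \ref{th:2} below. The explicit description of the operators involved \cite[Theorem 3]{BKM} comes out along the way. We do not discuss the results of \cite{BKM} on Casimirs, maximality and Einstein metrics.

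The only facts taken from the literature are the standard reformulations of the two notions of compatibility, recalled in Section \ref{sec:2}. There we also explain which ideas come from earlier work and where the simplification lies.

\section{Basic definitions and main results}\label{sec:2}

All objects are smooth and live on a connected manifold $M$ of dimension $n\ge 2$. Metrics may have any signature. A metric $g$ has constant curvature $K$ if
$$
R(u,w)v=K\bigl(g(w,v)u-g(u,v)w\bigr),\qquad R(u,w)=[\nabla_u,\nabla_w]-\nabla_{[u,w]}.
$$
By an operator we mean a $(1,1)$-tensor field. If $L$ is $g$-self-adjoint and invertible, then $gL^{-1}$ is the metric $g(L^{-1}\cdot,\cdot)$. An operator $S$ is {\it Nijenhuis} if
$$
\mathcal N_S(u,v):=S^2[u,v]-S[Su,v]-S[u,Sv]+[Su,Sv]=0
$$
for all vector fields $u,v$.

Let $g$ and $\bar g=gS^{-1}$ have constant curvatures $K$ and $\bar K$. Their Poisson brackets are compatible exactly when the following two conditions hold (see \cite{Mokhov01,Mokhov17}), and the metrics are then called {\it Poisson-compatible}:
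\begin{itemize}
\item[(A)] $S$ is Nijenhuis;
\item[(B)] for all $\alpha,\beta\in\R$, the metric $g(\alpha\Id+\beta S)^{-1}$ has constant curvature $\alpha K+\beta\bar K$ wherever it is defined.
\end{itemize}

A $g$-self-adjoint operator $L$ is {\it geodesically compatible} with $g$ if
\begin{equation}\label{eq:geod}
(\nabla_uL)v=g(u,v)\Lambda+v(\lambda)\,u,\qquad\text{where } \lambda=\tfrac12\tr L,\quad \Lambda=\operatorname{grad}_g\lambda .
\end{equation}
For invertible $L$, this holds if and only if $g$ and $|\det L|^{-1}gL^{-1}$ have the same unparametrised geodesics \cite[Theorem 2]{BM}. Equation \eqref{eq:geod} is linear in $L$ and is satisfied by $L=\Id$.

\begin{Th}[{\cite[Theorem 1]{BKM}}]\label{th:1}
Let $g$ be flat, and let $L,L_1,L_2$ be invertible operators geodesically compatible with $g$. Then:
\begin{enumerate}
\item $gL^{-1}$ has constant curvature and is Poisson-compatible with $g$;
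\item $gL_1^{-1}$ and $gL_2^{-1}$ are Poisson-compatible.
\end{enumerate}
\end{Th}

For $n\ge3$, constancy of the curvature goes back to Sinjukov \cite{Sinjukov}. In \cite[\S 3]{BKM} it is deduced from a theorem of de Vries on metrics with many functions whose Hessian is proportional to the metric, with a separate argument for $n=2$. Conditions (A) and (B) then require the Nijenhuis property of solutions of \eqref{eq:geod}, an identity for the Fr\"olicher--Nijenhuis bracket, a commutator identity for the curvature, and a theorem of Weyl.

We keep the observation of \cite{BKM} that the affine functions of $g$ have such Hessians with respect to $gL^{-1}$, but use the gradients of these functions as a frame. In this frame the Lie brackets and the connection each take one line, and the whole theorem follows from these two formulas.

To state the second result, write
$$
\chi(t)=\det(t\Id-L)=t^n-\sigma_1t^{n-1}-\dots-\sigma_n .
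$$
The operator $L$ is {\it differentially non-degenerate} at a point if $\dd\sigma_1,\dots,\dd\sigma_n$ are linearly independent there.

\begin{Th}[{cf. \cite[Theorem 5]{BKM}}]\label{th:2}
Let $L$ be an invertible $g$-self-adjoint Nijenhuis operator which is differentially non-degenerate almost everywhere. Assume that $g,gL^{-1},\dots,gL^{-n}$ are flat and that $gL^{-n-1}$ has constant curvature $K\neq0$.

Then $L$ is geodesically compatible with $g$. Moreover, $L$ is differentially non-degenerate at every point, and in the local coordinates $\sigma_1,\dots,\sigma_n$
\begin{equation}\label{eq:model}
g^{-1}=4K\begin{pmatrix}
 & & & -1\\
 & & -1&\sigma_1\\
 &\iddots&\iddots&\vdots\\
-1&\sigma_1&\cdots&\sigma_{n-1}
\end{pmatrix},\qquad
L=\begin{pmatrix}
\sigma_1&1& & \\
\vdots& &\ddots& \\
\sigma_{n-1}& & &1\\
\sigma_n&0&\cdots&0
\end{pmatrix},
\end{equation}
where the blank entries are zero.
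\end{Th}

The absence of differentially degenerate points is a small addition to the statement in \cite{BKM}. The pencil itself was studied by Ferapontov and Pavlov \cite{FP}, and the form \eqref{eq:model} is from \cite{NG}. As recorded in \cite{BKM}, uniqueness was announced in \cite{FP} and follows for $n=2$ from \cite{Fer90}.

The proof in \cite[\S 7]{BKM} lists the Christoffel symbols and curvature components of the metrics $gP(L)^{-1}$, and then substitutes three polynomials $P$ that vanish at eigenvalues of $L$. The third substitution needs $n\ge3$. The case $n=2$ is handled by a different calculation, and complex eigenvalues by a normal form theorem.

The idea of testing on polynomials that vanish at eigenvalues is due to \cite{BKM}, and we use it too. Our simplification is to give the polynomials a {\it double} root. A single classical Lam\'e equation then becomes an ordinary differential equation along a coordinate line, and shows that the $j$th diagonal coefficient of $g$ is affine in the $i$th eigenvalue for $i\ne j$. One comparison of mixed derivatives now determines $g$ in every dimension. This last step is a shorter form of the integrability calculation sketched for $n=2$ at the end of \cite[\S 7]{BKM}.

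\section{Proof of Theorem \ref{th:1}}

In this section $g$ is flat and $u,v,w$ are local {\it parallel} vector fields. Equation \eqref{eq:geod} becomes
\begin{equation}\label{eq:flat}
\nabla_u(Lv)=g(u,v)\Lambda+v(\lambda)\,u .
\end{equation}
Replace $u$ by $Lu$, which is allowed because the equation is tensorial in $u$, and skew-symmetrise. Since $L$ is self-adjoint, we get
\begin{equation}\label{eq:bracket}
[Lu,Lv]=L\bigl(v(\lambda)\,u-u(\lambda)\,v\bigr).
\end{equation}

\begin{Lemma}\label{lem:hess}
For every solution $L$ of \eqref{eq:geod} we have $\nabla\Lambda=-K\Id$, where $K=K(L)$ is a constant that depends linearly on $L$.
\end{Lemma}

\begin{proof}
Put $Q=\nabla\Lambda$. The equality $\nabla_w\nabla_u(Lv)=\nabla_u\nabla_w(Lv)$ reads
$$
g(u,v)Qw+g(Qw,v)u=g(w,v)Qu+g(Qu,v)w .
$$
The trace with respect to $u$ gives $n\,g(Qw,v)=(\tr Q)\,g(w,v)$. Hence $Q=-K\Id$ with $K=-\frac1n\tr Q$, which is linear in $L$. In flat coordinates, choose $i\ne k$ for a given $k$. Then, with no summation, $\partial_kK=-\partial_k\partial_i\Lambda^i=-\partial_i\partial_k\Lambda^i=0$.
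\end{proof}

\begin{Lemma}\label{lem:curv}
Where $L$ is invertible, $\bar g=gL^{-1}$ has constant curvature $K(L)$.
\end{Lemma}

\begin{proof}
As $v$ runs over a parallel basis, the fields $Lv$ form a frame. We may therefore define a connection by
\begin{equation}\label{eq:conn}
\bar\nabla_X(Lv)=v(\lambda)\,X\qquad\text{for every vector }X .
\end{equation}
It is torsion-free by \eqref{eq:bracket}. It preserves $\bar g$, because $\bar g(Lu,Lv)=g(u,Lv)$ and, by \eqref{eq:flat},
$$
w\bigl(g(u,Lv)\bigr)=u(\lambda)g(w,v)+v(\lambda)g(u,w)=\bar g\bigl(\bar\nabla_w(Lu),Lv\bigr)+\bar g\bigl(Lu,\bar\nabla_w(Lv)\bigr).
$$
Thus $\bar\nabla$ is the Levi-Civita connection of $\bar g$. By Lemma \ref{lem:hess}, we have $u(v(\lambda))=-Kg(u,v)=-K\bar g(u,Lv)$. Applying \eqref{eq:conn} and using $[u,w]=0$, we obtain
$$
\bar R(u,w)Lv=u(v(\lambda))\,w-w(v(\lambda))\,u=K\bigl(\bar g(w,Lv)u-\bar g(u,Lv)w\bigr). \qedhere
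$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By Lemma \ref{lem:curv}, all the metrics in question have constant curvature. The rest of statement 1 is the case $L_1=L$, $L_2=\Id$ of statement 2. To prove statement 2, put $g_2=gL_2^{-1}$ and $S=L_1L_2^{-1}$, so that $gL_1^{-1}=g_2S^{-1}$.

We have $g_2(\alpha\Id+\beta S)^{-1}=g(\alpha L_2+\beta L_1)^{-1}$. By the two lemmas, this metric has constant curvature $\alpha K(L_2)+\beta K(L_1)$. This is (B).

For (A), set $\lambda_a=\frac12\tr L_a$ and $z_a=v(\lambda_a)u-u(\lambda_a)v$ for $a=1,2$. Formula \eqref{eq:bracket} for $L_1$, $L_2$ and $L_1+L_2$ gives
$$
[L_au,L_av]=L_az_a,\qquad [L_1u,L_2v]+[L_2u,L_1v]=L_1z_2+L_2z_1 .
$$
Since $SL_2=L_1$, it follows that
$$
\mathcal N_S(L_2u,L_2v)=S^2L_2z_2-S(L_1z_2+L_2z_1)+L_1z_1=0 .
$$
As $\mathcal N_S$ is a tensor and $L_2$ is invertible, $\mathcal N_S=0$.
\end{proof}

\begin{Rem}
In flat coordinates $y^1,\dots,y^n$, Lemma \ref{lem:hess} gives $\Lambda^i=b^i-Ky^i$ with constants $b^i$. Equation \eqref{eq:geod} becomes $\partial_kL^{ij}=\Lambda^i\delta^j_k+\Lambda^j\delta^i_k$ and integrates to
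$$
L^{ij}=a^{ij}+b^iy^j+b^jy^i-Ky^iy^j,\qquad a^{ij}=a^{ji}=\mathrm{const}.
$$
Conversely, differentiation shows that each such tensor solves \eqref{eq:geod}. Together with Lemma \ref{lem:curv}, this is \cite[Theorem 3]{BKM}. In Euclidean space these tensors are well known in the theory of separable systems; see e.g. \cite{Lundmark}.
\end{Rem}

\section{Proof of Theorem \ref{th:2}}

Let $U$ be the set where $L$ is differentially non-degenerate and has $n$ distinct eigenvalues. It is open and dense, because the discriminant of $\chi$ is a non-zero polynomial in $\sigma_1,\dots,\sigma_n$. We work locally in $U$, with complex-valued functions and tensors.

The eigenvalues $x^1,\dots,x^n$ of $L$ are smooth functions. Their differentials are independent over $\mathbb C$, since the $\dd\sigma_k$ are linear combinations of them. Let $\partial_1,\dots,\partial_n$ be the dual complex vector fields. They commute, because their brackets annihilate every $x^s$, so we may calculate with them as with ordinary partial derivatives.

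We first recall the standard argument that diagonalises $L$ (cf. \cite{NG}). In terms of Lie derivatives, $\mathcal N_L=0$ means $\mathcal L_{Lu}L=L\,\mathcal L_uL$. Multiplying by $L^m$ and taking the trace, we get
$$
\sum_s (x^s)^m\bigl(\dd x^s(Lu)-x^s\,\dd x^s(u)\bigr)=0,\qquad m=0,\dots,n-1 .
$$
The Vandermonde matrix is invertible, so $L^*\dd x^s=x^s\dd x^s$, that is, $L\partial_s=x^s\partial_s$. Self-adjointness now gives $g=\sum_s g_s(\dd x^s)^2$. Choose local square roots $H_s$ of the functions $g_s$, and put $\beta_{ij}=\partial_iH_j/H_i$ for $i\neq j$.

\begin{Lemma}\label{lem:lame}
For every complex polynomial $P(t)=p_{n+1}t^{n+1}+\dots+p_0$,
\begin{multline}\label{eq:P}
P(x^1)\,\partial_1\beta_{12}+\tfrac12P'(x^1)\beta_{12}+P(x^2)\,\partial_2\beta_{21}+\tfrac12P'(x^2)\beta_{21}\\
+\sum_{k\ge3}P(x^k)\beta_{k1}\beta_{k2}=-p_{n+1}KH_1H_2 .
\end{multline}
\end{Lemma}

\begin{proof}
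Any metric $\sum H_s^2(\dd x^s)^2$ of constant curvature $\kappa$ satisfies the Lam\'e equation
\begin{equation}\label{eq:lame}
\partial_1\beta_{12}+\partial_2\beta_{21}+\sum_{k\ge3}\beta_{k1}\beta_{k2}=-\kappa H_1H_2 .
\end{equation}
Indeed, the orthonormal coframe $\theta^i=H_i\dd x^i$ has connection forms $\omega_{ij}=\beta_{ji}\dd x^i-\beta_{ij}\dd x^j$, and \eqref{eq:lame} is the $\dd x^1\wedge\dd x^2$ component of Cartan's equation $\dd\omega_{12}+\sum_k\omega_{1k}\wedge\omega_{k2}=\kappa\,\theta^1\wedge\theta^2$.

Let $P=t^m$ with $0\le m\le n+1$, and choose local square roots $q_s$ of the non-vanishing functions $P(x^s)$. The metric $gL^{-m}$ has curvature $p_{n+1}K$. For this metric, $H_s$ is replaced by $H_s/q_s$ and $\beta_{ij}$ by $\beta_{ij}q_i/q_j$. Its equation \eqref{eq:lame}, multiplied by $q_1q_2$, is \eqref{eq:P}. The general case follows because \eqref{eq:P} is linear in $P$.
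\end{proof}

This way of rescaling the Lam\'e equations is familiar from the theory of compatible metrics; see \cite[\S 3]{Fer01}. The next lemma is the core of the proof.

\begin{Lemma}\label{lem:key}
For every $i$, we have $g_i=-\dfrac1{4K}\displaystyle\prod_{s\ne i}(x^i-x^s)$.
\end{Lemma}

\begin{proof}
The numbering of the eigenvalues is arbitrary, so it suffices to treat $i=1$. Put
$$
r=x^1-x^2,\qquad E(t)=\prod_{s\ge3}(t-x^s),\qquad D=r^2E(x^1),
$$
where an empty product equals $1$. At any given point, apply \eqref{eq:P} to the polynomials
$$
(t-x^2)^2E(t)\qquad\text{and}\qquad (t-x^1)(t-x^2)^2E(t),
$$
with their coefficients frozen at that point. They are monic of degrees $n$ and $n+1$, and only the first two terms on the left of \eqref{eq:P} can survive. Since the point is arbitrary, we obtain the identities
$$
D\,\partial_1\beta_{12}+\tfrac12(\partial_1D)\beta_{12}=0,\qquad \tfrac12D\beta_{12}=-KH_1H_2 .
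$$
The first gives $\partial_1(D\beta_{12}^2)=0$. By the second, $\partial_1g_2=2H_1H_2\beta_{12}$ equals both $-4Kg_1g_2/D$ and $-D\beta_{12}^2/K$. Therefore
\begin{equation}\label{eq:affine}
\partial_1g_2=-\frac{4Kg_1g_2}{r^2E(x^1)},\qquad \partial_1^2g_2=0 ,
\end{equation}
and the same holds with the indices $1$ and $2$ interchanged.

Introduce the nowhere vanishing functions $a=-4Kg_1/E(x^1)$ and $b=-4Kg_2/E(x^2)$. We must show that $a=r$. Since $\partial_1E(x^2)=\partial_2E(x^1)=0$, equations \eqref{eq:affine} and their counterparts give
$$
\partial_1b=\partial_2a=\frac{ab}{r^2},\qquad \partial_1\Bigl(\frac{ab}{r^2}\Bigr)=0 .
$$
Expanding the last equation and substituting $\partial_1b$, we find
$$
\partial_1a=\frac{2a}{r}-\frac{a^2}{r^2}=1-\Bigl(1-\frac ar\Bigr)^2 .
$$
Now compare the mixed derivatives of $a$:
$$
0=\partial_1\partial_2a=\partial_2\partial_1a=2\Bigl(1-\frac ar\Bigr)\Bigl(\frac{ab}{r^3}+\frac a{r^2}\Bigr)=\frac{2a\,(r-a)(b+r)}{r^4}.
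$$
If $a\ne r$ at some point, then $b=-r$ near that point. But then $-1=\partial_1b=ab/r^2=-a/r$, a contradiction. Hence $a=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Lemma \ref{lem:key} identifies $g$ on $U$ with a classical metric of Levi-Civita \cite{LC}. It remains to verify \eqref{eq:geod} and \eqref{eq:model} by two standard calculations, which we include for completeness. Repeated indices are not summed.

Differentiating $L\partial_j=x^j\partial_j$ and using the formula for the Christoffel symbols, we get
$$
g\bigl((\nabla_kL)\partial_j,\partial_i\bigr)=\delta_{ij}\delta_{jk}\,g_i+\tfrac12(x^j-x^i)\bigl(\delta_{ik}\partial_jg_i-\delta_{jk}\partial_ig_j\bigr).
$$
By Lemma \ref{lem:key}, $(x^j-x^i)\partial_jg_i=g_i$ for $i\ne j$. So, whether or not $i=j$, the right-hand side equals $\frac12(\delta_{ik}g_i+\delta_{jk}g_j)$. As $\partial_s\lambda=\frac12$ for all $s$, this is \eqref{eq:geod} on $U$. By continuity, \eqref{eq:geod} holds on $M$.

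Next, for a constant $t$ we have $\dd\chi(t)=-\chi(t)\sum_i\dd x^i/(t-x^i)$. Lemma \ref{lem:key} and the partial fraction expansion of $1/\chi$ give $\sum_i g_i^{-1}/(t-x^i)=-4K/\chi(t)$. Hence
$$
g^{-1}\bigl(\dd\chi(t),\dd\chi(\tau)\bigr)=-4K\,\frac{\chi(t)-\chi(\tau)}{t-\tau},\qquad
L^*\dd\chi(t)=t\,\dd\chi(t)+\chi(t)\,\dd\sigma_1 .
$$
Set $\sigma_0=-1$, and $\sigma_m=0$ for $m<0$ and $m>n$. Comparing coefficients, we obtain
$$
g^{-1}(\dd\sigma_k,\dd\sigma_l)=4K\sigma_{k+l-n-1},\qquad L^*\dd\sigma_k=\sigma_k\,\dd\sigma_1+\dd\sigma_{k+1}
$$
for $k,l=1,\dots,n$. Both sides of these identities are defined on all of $M$, so by continuity they hold everywhere. The first shows that the Gram matrix of $\dd\sigma_1,\dots,\dd\sigma_n$ is anti-triangular, with $-4K\ne0$ on the anti-diagonal. Thus $\sigma_1,\dots,\sigma_n$ are local coordinates near every point, and in these coordinates the two identities are exactly \eqref{eq:model}.
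\end{proof}

\end{document}
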